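# The sharp threshold 29N/128 for minimum aberration designs obtained by doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X_N be the regular two-level design with N runs and 5N/16 factors obtained by repeatedly doubling the 2^{5−1} design I = ABCDE. Chen and Cheng proved that every minimum aberration design with 9N/32 ≤ n ≤ 5N/16 factors is a projection of X_N. Xu and Cheng extended this to n ≥ 17N/64. We prove it for 29N/128 < n ≤ 5N/16 and every N = 2^k ≥ 128. For every such N the statement fails at n = 29N/128, so the threshold is sharp.

## 1. Introduction

A regular two-level design with N = 2^k runs, n factors and resolution at least III is a spanning set S of n nonzero vectors in G = F₂^k. Let W_i(S) be the number of i-subsets of S with sum zero, that is, the number of defining words of length i. A design has *minimum aberration* if it lexicographically minimizes (W₃, W₄, …).

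A set S is a *cap* if x+y+z ≠ 0 for all x, y, z ∈ S. The designs of resolution at least IV are the spanning caps.

Put P = {e₁, e₂, e₃, e₄, e₁+e₂+e₃+e₄} ⊂ F₂⁴. Then X_N = P × F₂^{k−4}. Call S *pentagonal* if S ⊆ π⁻¹(P) for some surjective linear map π: G → F₂⁴. Up to isomorphism, the pentagonal designs are the projections of X_N.

### Previous results

Chen and Cheng [3, Theorem 4.1] proved that minimum aberration designs are pentagonal for 9N/32 ≤ n ≤ 5N/16. The best result I know for general N is that of Xu and Cheng [9, Theorem 3], which covers 17N/64 ≤ n ≤ 5N/16. The case N = 128 has been settled by computer enumeration [2, 8]. In coding theory, X_N is the parity-check matrix of the Panchenko code; see [1] for optimality results with redundancy 7 and 8.

The proofs in [3, 9] rest on the Davydov–Tombak description [4] of maximal caps with more than N/4 points, so they cannot go below N/4. Caps are much less structured there: for every ε > 0 there are caps of density at least 1/4 − ε with arbitrarily large critical number [7].

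### New results

**Theorem 1.** Let N = 2^k ≥ 128.

(a) If 29N/128 < n ≤ 5N/16, then every design that minimizes W₄ among N-run, n-factor regular designs of resolution at least IV is a projection of X_N. In particular, so is every minimum aberration design. The minimum is W₄ = 26n⁴/(375N) + O(N²).

(b) If n = 29N/128, or if 7√N ≤ n ≤ 29N/128, then no minimum aberration design is a projection of X_N.

Thus the lower limit, which is 36N/128 in [3] and 34N/128 in [9], is reduced to its exact value. Part (a) is the main result. Part (b) follows quickly from a 29-factor design with 128 runs and W₄ = 266, a value known from the catalogues [2, 8].

Part (a) reduces the minimum aberration problem in this range to choosing among projections of X_N. In particular, the selection rule of [9, Theorem 2], whenever it applies, now gives designs of minimum aberration among all regular designs throughout the range. We do not identify the best projection for each n.

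The proof uses the normalized additive energy

$$\mathcal E(S)=\frac N{n^4}\,\#\{(x_1,\dots,x_4)\in S^4:\ x_1+\dots+x_4=0\}=\frac{N(24W_4+3n^2-2n)}{n^4}.\tag{1}$$

For fixed N and n, minimizing W₄ is the same as minimizing 𝓔. Define

$$\theta(\nu)=\min\{1.692,\ 1.670+0.03(\nu-29)\}.$$

**Theorem 2.** Let S ⊂ F₂^k be a cap with ν = 128|S|/2^k > 29. Then S is pentagonal or 𝓔(S) > θ(ν).

Section 2 deduces Theorem 1 from Theorem 2. Sections 3–6 prove Theorem 2 by studying a hyperplane that contains as few points of S as possible. The only substantial external results used are theorems of Even-Zohar and Geelen, stated in Section 3. No computer search is needed.

**Notation.** For a subset T of an F₂-space V and a character χ: V → {±1}, put $\hat T(\chi)=|V|^{-1}\sum_{x\in T}\chi(x)$. If S has density α = n/N, then

$$\mathcal E(S)=\sum_\chi(\hat S(\chi)/\alpha)^4.$$

In particular, a set with 𝓔 < 2 lies in no hyperplane, so it spans G.

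## 2. Theorem 2 implies Theorem 1

**Lemma 3.** Every nonempty pentagonal set has 𝓔 ≥ 208/125 = 1.664.

*Proof.* Let p₁, …, p₅ be the proportions of S in the five cosets of ker π. The 16 characters trivial on ker π contribute a convex symmetric function of the p_i. It is smallest when all p_i = 1/5, where it equals 1 + 5(3/5)⁴ + 10(1/5)⁴ = 208/125. ∎

**Lemma 4.** Let N ≥ 128 and 29N/128 < n ≤ 5N/16, and put M = N/16. The least energy of an n-subset of X_N is less than θ(128n/N), and is at most

$$U(n)=\frac{208}{125}+\frac{15}{n^2}+\frac{48}{M-1}\Big(\frac Mn-\frac15\Big)^2.$$

*Proof.* Choose independent uniformly random subsets of the five cosets, with sizes n_i ∈ {⌊n/5⌋, ⌈n/5⌉} summing to n. Write p_i = n_i/n = 1/5 + ε_i. Then |ε_i| ≤ 1/n and σ := Σε_i² ≤ 6/(5n²). As n ≥ 30, the characters trivial on ker π contribute

$$16\Big[3\big(\sum p_i^2\big)^2-2\sum p_i^4\Big]\le\frac{208}{125}+16\sigma\Big(\frac{18}{25}+3\sigma+\frac8{5n}\Big)\le\frac{208}{125}+\frac{15}{n^2}.$$

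Each of the other 16(M−1) characters takes both signs equally often on each coset. Its sums Z_i over the five random subsets are independent symmetric hypergeometric variables, with

$$\mathbb EZ_i^2=v_i=\frac{n_i(M-n_i)}{M-1},\qquad \mathbb EZ_i^4=3v_i^2-\frac{2v_i(M-3v_i)}{M-3}\le3v_i^2.$$

Hence 𝔼(ΣZ_i)⁴ ≤ 3(Σv_i)² ≤ 3n²(M−n/5)²/(M−1)². This gives 𝔼𝓔 ≤ U(n).

The function U decreases for n ≤ 5M, which gives the following table. The last row uses M/n < 8/29.

| N | n at least | U(n) less than | θ at least |
|---|---|---|---|
| 128 | 33 | 1.691 | 1.692 |
| 256 | 59 | 1.6846 | 1.685 |
| 512 | 117 | 1.674 | 1.6775 |
| ≥ 1024 | 233 | 1.669 | 1.670 |

For N = 128 and n = 30, 31, 32, use the exact expectation

$$\mathbb EW_4=\frac15\sum_i\binom{n_i}4+\frac17\sum_{i<l}\binom{n_i}2\binom{n_l}2.$$

Its integer parts are 336, 391 and 452. By (1), each gives 𝓔 < 1.6917 < 1.692 = θ. ∎

*Proof of Theorem 1.* (a) Lemma 4 provides a spanning cap with 𝓔 < θ. By Theorem 2, every minimizer is therefore pentagonal. Lemmas 3 and 4 show that its energy is 208/125 + O(1/N), and (1) gives the formula for W₄.

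(b) Let Q ⊂ F₂⁷ consist of the 29 vectors of weight at least 5. A sum of two of them has weight at most 4, so Q is a cap. For characters of weights 0, 1, …, 7, the sums over Q have absolute values 29, 15, 5, 1, 3, 1, 5, 15. Thus

$$\mathcal E(Q)=1132672/29^4<1.6015.$$

The cap Q′ = Q × F₂^{k−7} has the same energy and has n₀ = 29N/128 points. A random n-subset of Q′ has 𝔼W₄ ≤ (n/n₀)⁴W₄(Q′). So for 7√N ≤ n ≤ n₀, some n-subset has

$$\mathcal E\le\mathcal E(Q)+3N/n^2<1.6015+3/49<1.664.$$

In both cases of (b) there is thus a spanning cap with 𝓔 < 1.664. By Lemma 3 it has smaller W₄ than every pentagonal design of the same size. ∎

## 3. Tools

**Geelen's theorem** [6, Theorem 1.1]. Let ℓ ≥ 5 be odd. If a subset of an F₂-space has a zero-sum subset of odd size, and the least such size is ℓ, then its density is at most ℓ/2^{ℓ−1}.

**Even-Zohar's theorem** [5, Theorem 1]. Let A affinely span an F₂-space K and have density s, where (r+2)/2^{r+1} < s ≤ (r+1)/2^r and r ≥ 2. Put

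$$\sigma_{-1}=0,\qquad \sigma_i=2^{1-r}\sum_{l\le i}\binom{r-1}l.$$

Let f_r be the piecewise linear function through the points (σ_{i−1}, σ_i), 0 ≤ i ≤ r. If B ⊆ K has density b > 0, then A+B has density at least f_r(b).

(The parameter w ∈ [−1, 1] in [5] traverses these linear pieces.)

**Lemma 5.** Let A, B, C ⊆ K be nonempty, with densities s, b, c. Suppose that A affinely spans K and 0 ∉ A+B+C. Put t = b+c and μ = min(b, c). Then max(b, c) ≤ 1−s, and:

- (a) if s > 1/2, then t ≤ 1/2;
- (b) if 5/16 < s ≤ 1/2, then μ ≤ 1/4 and t ≤ 3/4 − μ;
- (c) if 3/16 < s ≤ 5/16, then t ≤ max{7/8 − 2μ, 5/8};
- (d) if 7/64 < s ≤ 3/16, then t ≤ max{15/16 − 3μ, 25/32 − μ/2};
- (e) if 1/16 < s ≤ 7/64 and μ ≥ 1/32, then t ≤ max{7/8 − μ, 11/16}.

*Proof.* Each of B and C misses a translate of A. This gives max(b, c) ≤ 1−s, and it gives (a) when s > 3/4. In the other cases Even-Zohar's theorem gives μ ≤ t−μ ≤ 1−f_r(μ). For r = 2, …, 6, the sequences σ₀, σ₁, … are

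(1,2)/2, (1,3,4)/4, (1,4,7,8)/8, (1,5,11,15,16)/16, (1,6,16,26,31,32)/32.

Reading off the linear pieces on which μ + f_r(μ) ≤ 1 gives (a)–(e). ∎

**Lemma 6.** Let δ, Y, Z > 0. If y_i, z_i ≥ 0 satisfy y_i + z_i ≤ δ, Σy_i² ≤ Y and Σz_i² ≤ Z, then

$$\sum y_i^2z_i\le\frac{\delta Y\sqrt Z}{\sqrt Y+\sqrt Z}.$$

*Proof.* For y, z > 0 and 0 ≤ γ ≤ 1, Cauchy–Schwarz gives 1/(y+z) ≤ γ²/y + (1−γ)²/z. Hence y_i²z_i ≤ δ(γ²y_iz_i + (1−γ)²y_i²). The sum is therefore at most δ(γ²√(YZ) + (1−γ)²Y). Take γ = √Y/(√Y+√Z). ∎

## 4. The smallest hyperplane section

We prove Theorem 2 by induction on k, the case k = 1 being trivial. The induction hypothesis is used only in Section 6.2.

Let S be a cap of density α > 29/128. Choose a linear hyperplane H minimizing |S∩H|, and fix x₀ ∉ H. Put

$$A=S\cap H,\qquad B=(S\setminus H)+x_0\subseteq H.$$

Let a and β be the densities of A and B in H, and take their Fourier transforms in H. Then a+β = 2α > 29/64, and B∩(B+z) = ∅ for all z ∈ A.

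The two extensions to G of a character χ of H give the coefficients $(\hat A(\chi)\pm\hat B(\chi))/2$ of S. By the choice of H, every coefficient of S is at least (a−β)/2 = α−β. Therefore

$$|\hat B(\chi)|-\hat A(\chi)\le\beta-a,\tag{2}$$

$$(a+\beta)^4\mathcal E(S)=2\sum_\chi\big(\hat B^4+6\hat B^2\hat A^2+\hat A^4\big).\tag{3}$$

Since S is a cap, Parseval's identity gives $0=\sum\hat S^3\ge\alpha^3-(\beta-\alpha)\alpha(1-\alpha)$. Hence β > a and

$$\beta\ge\frac\alpha{1-\alpha}>\frac{29}{99}.\tag{4}$$

If a ≤ 11/1024, the trivial character in (3) gives 𝓔 ≥ 2(1−11/464)⁴ > 1.8, and we are done. **Assume from now on that a > 11/1024.**

For x, y ∈ A, the set B ∪ (B+x+y) is disjoint from its translate by x, so its density is at most 1/2. Thus β ≤ 1/2 and

$$|B\cap(B+z)|/|H|\ge2\beta-\tfrac12\qquad(z\in A+A).\tag{5}$$

**Lemma 7.** No five elements of A sum to zero.

*Proof.* Suppose that p₁, …, p₅ ∈ A sum to zero. As A is a cap, they form a copy of P spanning a 4-dimensional space K. The elements of K are 0, the five p_i, and the ten sums p_i+p_l.

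Join two points of H if their sum lies in P. Each coset of K induces the Clebsch graph, whose eigenvalues are 5, 1 and −3. The sets A and B, and all their translates, are independent.

An independent subset of K containing 0 consists of 0 and sums p_i+p_l whose index pairs intersect pairwise. So an independent set has at most five points in a coset, with equality only for a translate of P.

Let I and J be disjoint independent sets in one coset, with q edges between them. Put τ(I,J) = 4q − |I||J|. We claim that

$$\tau(I,J)\ge15(|I|+|J|)-123.\tag{6}$$

Assume |I| ≥ |J|. There are three cases.

- Suppose |I| = 5, say I = P+v. Then v has five neighbours in I, and every other vertex of the coset outside I has two. So τ ≥ 3|J|, which suffices if |J| ≤ 4. If J = P+v′, disjointness forces v+v′ ∈ P, so v ∈ J. Then q = 13 and τ = 27.
- Suppose |I| = |J| = 4. The eigenvalue bound for the 8-set I∪J gives 2q ≥ 5·4 − 3·4, so τ ≥ 0.
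- Otherwise τ ≥ −12, while the right side of (6) is at most −18.

Put b = 16β and c = 16a. Then 14/3 < b ≤ 5, using (4), and c > 29/4 − b.

Let ψ_i be the character of K equal to 1 at p_i and −1 at the other four points of P. The function ω = Σψ_i equals 5 at 0, −3 on P, and 1 elsewhere on K. Let Ψ be the set of characters of H that restrict to some ψ_i. Their sum is (|H|/16)ω on K and 0 off K.

An independent set I in a coset has Σ_{x,y∈I} ω(x+y) = |I|² + 4|I| ≤ 9|I|. Averaging over cosets gives

$$\sum_\Psi(16\hat B)^2\le9b,\qquad\sum_\Psi(16\hat A)^2\le9c.$$

Similarly, averaging over z ∈ A and over cosets X of K, and using (6),

$$-\sum_\Psi(16\hat B)^2(16\hat A)=c\;\mathbb E_{z,X}\,\tau\big(B\cap X,(B+z)\cap X\big)\ge c(30b-123).$$

Apply Lemma 6 to the characters in Ψ with $\hat A<0$. By (2) we may take δ = b−c, so the left side is at most 9b√c(√b−√c). Rearranging,

$$39-\frac{123}b\le9\sqrt{b/c}<9\sqrt{\frac b{29/4-b}}.$$

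On [14/3, 5] the left-hand expression is concave. The right-hand expression is convex, since its logarithmic derivative is increasing. At b = 14/3 their values are 12.64… and 12.09…, and at b = 5 they are 14.4 and 13.41…. So the left-hand expression is larger throughout the interval, a contradiction. ∎

**Lemma 8.** Some character χ₀ of H equals −1 on all of A.

*Proof.* Otherwise A has a zero-sum subset of odd size. Let C be a smallest one, of size ℓ. It spans a space of dimension ℓ−1, both linearly and affinely. Lemma 7 gives ℓ ≥ 7. Geelen's theorem and a > 11/1024 give ℓ ≤ 9.

If ℓ = 7, then a ≤ 7/64, so β > 11/32. Hence B has density b > 11/32 in some coset of the span of C. Apply Lemma 5(e) to C and two copies of this part of B, translated into the span. It gives 2b ≤ 11/16, a contradiction.

If ℓ = 9, then a ≤ 9/256, so β > 107/256 > 2/5. The function z ↦ |B∖(B+z)|/|H| is subadditive. It equals β on A, and by (5) it is at most 1/2−β on A+A. An element of C is a sum of four elements of A+A, so β ≤ 4(1/2−β). This gives β ≤ 2/5, a contradiction. ∎

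Multiplication by χ₀ reverses the sign of $\hat A$. Also $\sum\hat B^2\hat A=0$, because S is a cap. Consequently

$$\sum_{\hat A<0}\hat A^2=\frac a2,\qquad a\beta^2\le\sum_{\hat A<0}\hat B^2|\hat A|.\tag{7}$$

## 5. An energy bound, and the case a ≤ 1/32

Put η = 29a/(a+β). Then a > η/64 and β > (29−η)/64.

The average of |B∩(B+x+y)|/|H| over x, y ∈ A is $a^{-2}\sum\hat A^2\hat B^2$. The function (2β−1/2)/β² increases on (0, 1/2]. So (5) gives

$$\sum(\hat A/a)^2(\hat B/\beta)^2\ge\frac{128(13-\eta)}{(29-\eta)^2}.$$

Substituting in (3),

$$\frac{29^4}2\mathcal E(S)\ge(29-\eta)^4\sum(\hat B/\beta)^4+768\eta^2(13-\eta)+\eta^4\sum(\hat A/a)^4.\tag{8}$$

Since 1.692·29⁴/2 < 598360, **we are done whenever the right side of (8) is at least 598360.**

Suppose a ≤ 1/32, so that η < 2. By (7) and Cauchy–Schwarz,

$$\sum_{\chi\ne1}(\hat B/\beta)^4\ge2a>\eta/32.$$

The right side of (8) is therefore at least

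$$(29-\eta)^4(1+\eta/32)+768\eta^2(13-\eta).$$

On [0, 2] the derivative of this expression is at most −3·27³ + 768·40 < 0. Its value at 2 is 598448.0625, which settles this case.

## 6. The case a > 1/32

Let w+K be the affine span of A, where K is now its direction space. By Lemma 8, w ∉ K. Write [H:K] = 2^{j+1}, and let s = 2^{j+1}a be the density of A in w+K. Then

$$0\le j\le3,\qquad 2^{j-4}<s\le1.$$

The cosets of K outside H form 2^j pairs {X, X+w}. Let b_i and c_i be the densities of S in the two cosets of the i-th pair. Put t_i = b_i+c_i and μ_i = min(b_i, c_i).

Call the pair *mixed* if μ_i > 0, and *pure* otherwise. Let m be the number of mixed pairs. After translation into K, Lemma 5 applies to A together with any mixed pair. Counting points gives

$$s+\sum t_i=2^j\nu/32>29\cdot2^j/32.\tag{9}$$

A hyperplane containing K but not w misses A and contains exactly one coset from each pair. Cosets from at most three different pairs are, together with w, linearly independent in G/K. With the minimality of H, this gives:

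**(∗)** *Given one coset from each of at most three pairs, some hyperplane containing K but not w contains them. In any hyperplane containing K but not w, the densities of S in the cosets of K sum to at least s.*

### 6.1. The case j = 0 is impossible

By (∗), μ₁ ≥ s > 1/16. This excludes ranges (a) and (b) of Lemma 5. Ranges (d) and (e) give s+t₁ ≤ 7/8, contrary to (9). So we are in range (c), where t₁ ≤ 5/8 and hence s > 9/32. Thus

$$9/64<a\le5/32,\qquad\beta\le5/16.$$

By (2), $|\hat B(\chi_0)|\le\beta-2a$. Over the other characters with $\hat A<0$ we have

$$\sum\hat B^2\le\beta-\beta^2\le\frac{55}{256},\qquad\sum\hat A^2=\frac a2-a^2\le\frac{55}{1024}.$$

Now (7), (2) and Lemma 6 give

$$a\beta^2\le a(\beta-2a)^2+\tfrac{55}{768}(\beta-a).$$

This simplifies to 4a² ≤ 55/768. But 4a² > 81/1024 > 55/768, a contradiction.

### 6.2. The case j = 1

By (∗), μ₁+μ₂ ≥ s > 1/8, so m ≥ 1. Range (a) of Lemma 5 is impossible, since there μ₁, μ₂ ≤ 1/4.

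Suppose m = 2. In ranges (b), (c) and (d), the bound on t has the form t ≤ F(μ) with F convex and nonincreasing. Therefore

$$s+t_1+t_2\le s+F(0)+F(s).$$

The right side equals 3/2, s + 3/2 and 55/32 + s/2 respectively. Each is at most 29/16 in its range, contrary to (9).

So m = 1. The mixed pair has densities b, c ≥ s, which excludes range (b). Put u = s+b+c. Ranges (c) and (d) both give u ≤ 15/16. Let h ≤ 1 be the total density in the pure pair. By (9), u+h = ν/16 > 29/16, so

$$13/16<u\le15/16,\qquad\nu\le31.$$

Let S′ consist of A and the points of S in the mixed pair {x+K, x+w+K}. It is a cap of density u/4 in the hyperplane spanned by K, w and x. Translate its three parts into K by w, x and x+w, and let g₁, g₂, g₃ be their Fourier transforms on K. Let g₄ be the transform of a translate of S∖S′ into K.

On the eight extensions of a character of K, the function $8\hat S$ takes the values ε₁g₁ + ε₂g₂ + ε₁ε₂g₃ + ε₃g₄, with ε_i = ±1. Summing over the characters of K, put

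$$\Lambda=\sum\Big(g_1^4+g_2^4+g_3^4+6(g_1^2g_2^2+g_1^2g_3^2+g_2^2g_3^2)\Big).$$

Also put Π = sb+sc+bc ≤ u²/3. Expand the fourth powers, and keep only the trivial character in the terms involving g₄. With the energy of S′ computed in its hyperplane, we get

$$u^4\mathcal E(S')=4\Lambda,\qquad(u+h)^4\mathcal E(S)\ge8h^4+48h^2(u^2-2\Pi)+8\Lambda.\tag{10}$$

*Suppose u > 29/32.* The induction hypothesis and Lemma 3 give 𝓔(S′) ≥ 1.664. Hence 8Λ ≥ 3.328u⁴.

*Suppose u ≤ 29/32.* Then h > u. The normalized convolution of the first two parts has mean sb and vanishes on the third part. So Σg₁²g₂² ≥ (sb)²/(1−c), and similarly for the other two products. Using Σ_{i≤3} g_i⁴ ≥ Σ_{i<l≤3} g_i²g_l² and Cauchy–Schwarz,

$$\Lambda\ge\frac{7\Pi^2}{3-u}\ge\frac{16}5\Pi^2.$$

The resulting lower bound in (10) decreases in Π on [0, u²/3], because h > u. We may therefore replace Π by u²/3.

Put ρ = u/(u+h) = 16u/ν. In both cases we have shown that

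$$\mathcal E(S)\ge\varphi(\rho):=8(1-\rho)^4+16\rho^2(1-\rho)^2+\kappa\rho^4,\qquad\rho\le29\rho_0/\nu,$$

where (κ, ρ₀) is (3.328, 15/29) or (128/45, 1/2) respectively. The corresponding values of φ(ρ₀) are 1181408/707281 and 151/90. Both exceed 1.670. For 0 ≤ ρ ≤ 15/29,

$$\varphi'(\rho)=-32(1-\rho)(1-3\rho+3\rho^2)+4\kappa\rho^3\le-8\cdot\tfrac{14}{29}+13.312\big(\tfrac{15}{29}\big)^3<-2.$$

It follows that

$$\mathcal E(S)>1.670+2\rho_0\frac{\nu-29}\nu\ge1.670+\frac{\nu-29}{31}\ge\theta(\nu).$$

### 6.3. The case j = 2, with m = 0 or s > 1/2

Take cosets x₁, …, x₄ ∈ G/K, one from each pair. Then w, x₁, x₂, x₃ is a basis of G/K, and x₁+x₂+x₃+x₄ ∈ {0, w}.

If m = 0, choose the x_i to cover S∖H. If their sum were 0, the character equal to −1 on the basis would equal −1 on S. This contradicts the minimality of H, since A is nonempty. So their sum is w, and **S is pentagonal**.

Now let s > 1/2, so that every mixed pair has t_i ≤ 1/2. We show that m ≥ 1 is impossible.

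- If m = 1, apply (∗) to empty cosets of the three pure pairs. It gives s ≤ 1/2.
- If m = 2, fix an empty coset in each of the two pure pairs. Two hyperplanes as in (∗) contain these cosets, and they contain opposite cosets of each mixed pair. Adding their two inequalities gives 2s ≤ 1.
- If m ≥ 3, then s+Σt_i ≤ 7/2, contrary to (9).

### 6.4. The remaining cases

It remains to treat j = 2 with 1/4 < s ≤ 1/2 and m ≥ 1, and j = 3 with s > 1/2. In both, a ≤ 1/16, so η < 4. We show that the right side of (8) exceeds 598360.

Put λ = 29/(s+Σt_i). Then λ < 32/2^j, λs = η and λΣt_i = 29−η.

Fix a hyperplane containing K but not w, and let b_i refer to the cosets inside it. These cosets form an affine space, which we identify with F₂^j. Define

$$d_i=\lambda(b_i-c_i),\qquad D(v)=\sum_i(-1)^{v\cdot i}d_i,\qquad\xi=\sum_{i\text{ pure}}|d_i|=29-\eta-\lambda\sum_{i\text{ mixed}}t_i.$$

On the 2^j characters of H that are trivial on K and equal to −1 at w, the values of $(29-\eta)|\hat B|/\beta$ are the numbers |D(v)|. Also $|\hat A|=a$ on the 2^{j+1} ≥ 8 characters trivial on K. So the right side of (8) is at least

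$$R(\eta)+\sum_vD(v)^4,\qquad\text{where }R(\eta)=(29-\eta)^4+768\eta^2(13-\eta)+8\eta^4.\tag{11}$$

The derivative R′ increases on [0, 4], and

$$R(3)=526744,\quad R(4)=503265,\quad R'(3)=-30272,\quad R'(4)=-17444.$$

In particular, R decreases on [0, 4].

**Lower bounds for ξ.** Let j = 2. By Lemma 5, a mixed pair satisfies both t ≤ max{7/8−2μ, 5/8} and t ≤ 1−s+μ. As s ≤ 1/2, these imply 3t+2s ≤ 23/8. If m ≥ 3, then s+Σt_i ≤ 31/8−s < 29/8, contrary to (9). Hence m ≤ 2, and λ < 8 gives

$$\xi\ge29-\eta-m(23-2\eta)/3.\tag{12}$$

Let j = 3. A mixed pair satisfies t ≤ min{1/2, 2−2s}. If m ≥ 3, then s+Σt_i ≤ s + 5 + 3 min{1/2, 2−2s} ≤ 29/4, contrary to (9). Hence m ≤ 2, and λ < 4 gives

$$\xi\ge29-\eta-m\min\{2,\,8-2\eta\}.\tag{13}$$

**Lower bounds for ΣD⁴.** On pure pairs choose ε_i = ±1 with ε_id_i = |d_i|. On mixed pairs put ε_i = 0. Let $\tilde\varepsilon(v)=\sum_i(-1)^{v\cdot i}\varepsilon_i$. Then $\sum_vD(v)\tilde\varepsilon(v)=2^j\xi$, so Hölder's inequality gives

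$$\sum D^4\ge\Gamma\xi^4,\qquad\Gamma=2^{4j}\Big(\sum_v|\tilde\varepsilon(v)|^{4/3}\Big)^{-3}.$$

Any sign pattern on at most three points of F₂² agrees with a character or its negative. Any sign pattern on at most seven points of F₂³ differs from a character or its negative in at most one place, because the Hamming code of length 7 is perfect. A pattern on all eight points therefore differs from one in at most two places. This leaves the following possibilities.

| j | m | Absolute values of $\tilde\varepsilon$ | Γ at least |
|---|---|---|---|
| 2 | 1 | (3,1,1,1) | 0.65 |
| 2 | 2 | (2,2,0,0) | 2 |
| 3 | 1 | (7,1,1,1,1,1,1,1) or (5,3,3,3,1,1,1,1) | 0.246 |
| 3 | 2 | (6,2,2,2,0,0,0,0) or (4,4,2,2,2,2,0,0) | 0.346 |
| 3 | 0 | (8,0,0,0,0,0,0,0) or (4,4,4,4,0,0,0,0) | 1/4 |

The table omits one pattern: j = 3 and m = 0, with exactly one discrepancy. In that case, translate and multiply by a character or its negative, so that d₀ = −y ≤ 0 and all other d_i ≥ 0. Here y < 4 and ξ ≥ 25. We have D(0) = ξ−2y and Σ_{v≠0}D(v) = −(ξ+6y). By convexity,

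$$\sum D^4\ge(25-2y)^4+(25+6y)^4/7^3\ge17^4+7^5>25^4/4.$$

The second inequality holds because the middle expression decreases on 0 ≤ y ≤ 4.

**Conclusion.** We combine these estimates with (12) and (13).

- *j = 2, m = 1.* Here ξ ≥ 20, so (11) is at least R(4) + 0.65·20⁴ = 607265.
- *j = 2, m = 2.* Here ξ ≥ (41+η)/3. On [0, 4], the function R(η) + 2((41+η)/3)⁴ has derivative at most −17444 + 9000 < 0. Its value at 4 is 604515.
- *j = 3, m = 0.* Here ξ ≥ 25, so (11) is at least R(4) + 25⁴/4 > 600921.
- *j = 3, m = 1.* Here ξ ≥ 24 for η ≤ 3, and ξ ≥ 21+η for η ≥ 3. It suffices to minimize R(η) + 0.246(21+η)⁴ on [3, 4]. Its derivative is at most −17444 + 15375 < 0, and its value at 4 exceeds 599358.
- *j = 3, m = 2.* Here ξ ≥ 22 for η ≤ 3, and ξ ≥ 13+3η for η ≥ 3. It suffices to minimize R(η) + 0.346(13+3η)⁴ on [3, 4]. Its derivative is at least −30272 + 44210 > 0, and its value at 3 exceeds 607796.

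All five bounds exceed 598360, so 𝓔(S) > 1.692. This completes the proof of Theorem 2, and hence of Theorem 1. ∎
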